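# KNOTS OF GIVEN CANONICAL GENUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the classification of knot diagrams by genus to a classification of the knots they represent, in every genus. All coincidences between the twist sequences of the generators are shown to come from finitely many linear identities of a simple form. Consequently the knots of weak genus $g$ form finitely many computable linear families, in which each knot occurs exactly once. As applications, we prove that a highly twisted maximal diagram is essentially unique, and we count the knots of weak genus $g$ asymptotically by crossing number. For $g=2$ there are $n^9/9!+O(n^8)$ with at most $n$ crossings.

**Contents.** 1. Introduction. 2. Knots of canonical genus $g$. 3. The exterior of a twist system. 4. Comparing two twist sequences. 5. Maximal generators. 6. Estimates of the crossing number. 7. An asymptotical count. 8. Questions.

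## 1. Introduction

Seifert's algorithm turns a knot diagram $D$ into an orientable surface bounded by the knot. The genus of this surface is written $g(D)$. Its least value over all diagrams of a knot $K$ is the canonical, or weak, genus $\tilde g(K)$.

Stoimenow [S1] and Brittenham [Br] showed that the diagrams of given genus arise from finitely many generators by flypes, crossing changes and twists of antiparallel strands. The main theorem of [S2] determines the prime generators of genus two: they belong to 24 knots. Genus three is treated in the same paper, and genus four in [S3]. For general $g$, Stoimenow and Vdovina [SV] described the generators with the most twist parameters, and used them to count alternating knots.

These results classify diagrams. For knots they give a list with unknown repetitions, which also contains knots of smaller weak genus. For alternating diagrams the flyping theorem [MT] settles the repetitions. But we will see that alternating knots make up only $1/256$ of the knots of weak genus two. The purpose of this paper is to supply the missing uniqueness part of the classification, for all knots and all genera.

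Related finiteness results are known for one twist parameter [KMS] and for the Dehn fillings that give one fixed manifold [Ma]. Schmalian [Sc] gave an algorithmic test for one manifold being a filling of another. Here both knots vary, and the parameters are unrestricted. The description of twist sequences by surgery is Brittenham's. Recognizing surgery cores as short geodesics is a classical device [BHW], applied to augmented links in [HMW]. Tori in augmented link exteriors were studied in [Pu].

The paper is arranged as follows.

In §2 we state the main result, theorem 2.1. Its proof occupies §3 and §4.

In §5 we determine the identities of a maximal generator whose twists are all long: they come only from graph isomorphisms. We also give a knot with infinitely many genus two diagrams, none with a cancelling clasp. This answers [S2, question 14.2] in the negative.

In §6 we bound crossing numbers from below. In §7 we deduce that there are
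$$m_g\,\frac{n^{6g-3}}{(6g-3)!}+O(n^{6g-4})$$
knots of weak genus $g$ with at most $n$ crossings, where $m_g$ is an explicit sum over planar graphs. This extends [S2, corollary 2.2] and the growth rate of [SV] from alternating knots to all knots.

The classification is given by an algorithm, which we have not carried out, even for $g=2$. This and two other problems are recorded in §8.

**Notation.** Knots are unoriented and lie in the oriented $S^3$. Equality of knots means isotopy, so mirror images are distinguished. We write $c(K)$ for the crossing number, and $\tilde c(K)$ for the least crossing number of a diagram of $K$ of genus $\tilde g(K)$. The exterior of a link $L$ is $E(L)$. We put $\mathbb N=\{0,1,\dots\}$ and $\|x\|=\sum|x_i|$. Constants in $O(\cdot)$ may depend on the genus or on the twist system considered.

## 2. Knots of canonical genus $g$

We first recall the generators from [S1, S2].

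Two crossings $p,q$ are *linked* if the knot passes them in the cyclic order $pqpq$. They are *$\sim$-equivalent* if they are unlinked, and linked with the same other crossings. In a reduced diagram, flypes collect each $\sim$-class into a *row*, that is, a twist of two antiparallel strands. A *generator* is such a diagram with one or two crossings in each row. We allow composite generators, and the crossingless one of genus 0.

Let $G$ be a generator with $t$ rows, and let $\epsilon_i\in\{0,1\}$ be the parity of the $i$-th row. For $x\in\mathbb Z^t$ put
$$k_i=2x_i+\epsilon_i .$$
Let $G(x)$ be the diagram, and also the knot, with $|k_i|$ crossings of the sign of $k_i$ in the $i$-th row. This diagram has $\|k\|$ crossings and genus at most $g(G)$.

Conversely, take any diagram of genus $g$. After removing nugatory crossings, flyping, and cancelling opposite crossings in the rows, it becomes some $G(x)$ with $g(G)=g$.

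Let $\Gamma\subset S^2$ be a 3-edge-connected cubic graph. It is either the theta graph or simple and 3-connected. Given integers $k_e$ on its edges, replace each vertex by a disc and each edge $e$ by a band with $k_e$ left-handed half twists. Denote the boundary by $\Gamma(k)$. Call $\epsilon=k\bmod 2$ *admissible* if this surface is orientable and has connected boundary.

**Lemma 2.1** ([STV, SV]). *A generator of genus $g\ge1$ has $t\le 6g-3$ rows. If equality holds, its diagrams $G(x)$ are the $\Gamma(k)$ with $k\equiv\epsilon\pmod 2$, for some $\Gamma$ with $4g-2$ vertices and some admissible $\epsilon$.*

**Proof.** Let the edges of $\Gamma$ be the rows. Let its $v$ vertices be the Seifert circles, other than the bigons inside rows. Then $t-v=2g-1$.

A bridge of $\Gamma$ would give a nugatory crossing. Suppose two edges form a cut. The knot traverses each of them once in each direction. Hence two crossings, one on each edge, are unlinked, and every other crossing is linked with both or neither. They would be $\sim$-equivalent, which is false.

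So $\Gamma$ is 3-edge-connected and $2t\ge3v$. This gives $t\le6g-3$, with equality only if $\Gamma$ is cubic. In that case the three rows at a Seifert circle lie on the same side of it, since a single row on one side would be a bridge. Thus the Seifert circles bound disjoint discs in $S^2$. $\square$

In particular, each genus has finitely many generators, and they can be listed. The admissible pairs $(\Gamma,\epsilon)$ are the *maximal* generators. They exist in every genus $g\ge1$ [SV].

**Definition 2.1.** A *block set* in $\mathbb Z^t\times\mathbb Z^{t'}$ is the solution set of a system
$$\sum_{i\in A_r}x_i-\sum_{j\in B_r}y_j=c_r\qquad(r=1,\dots,s).\tag{1}$$
Here $c_r\in\mathbb Z$, the sets $A_r$ are pairwise disjoint, and so are the $B_r$. One of $A_r,B_r$ may be empty, but not both.

A *cone* is a set $b+\mathbb Nv_1+\dots+\mathbb Nv_d\subset\mathbb Z^t$ with linearly independent $v_1,\dots,v_d$ and $d\ge0$.

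On a block set, twists can be moved one for one between the rows of a block, and a row in no block can be twisted freely.

**Theorem 2.1.**

(a) *For any two generators $G,G'$, the set $\{(x,y):G(x)=G'(y)\text{ as knots}\}$ is a finite union of block sets. These can be computed from $G$ and $G'$.*

(b) *For every $g$ one can compute finitely many pairs $(G_j,C_j)$, each consisting of a genus $g$ generator and a cone, such that*
$$(j,x)\longmapsto G_j(x),\qquad x\in C_j,$$
*is a bijection onto the set of knots of weak genus $g$. The diagram so assigned to a knot $K$ has $\tilde c(K)$ crossings.*

Part (a) is proved in §4.

**Proof of (b).** Consider the pairs $(G,x)$ with $g(G)=g$. Discard those for which $G(x)=G'(y)$ for some $y$ and some $G'$ of smaller genus. The remaining pairs represent exactly the knots of weak genus $g$.

Among the pairs representing one knot $K$, keep the one with least $\|k\|$. Break ties by a fixed order of the generators, and then lexicographically. By the description of diagrams above, this least value is $\tilde c(K)$.

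By (a), the set of $x$ kept for a given $G$ is defined by a computable first order formula in $(\mathbb Z,+,<)$. The same holds after splitting this set according to the signs of the $k_i$. Every set so definable is a finite disjoint union of cones [GS, ES]. Since the theory of $(\mathbb Z,+,<)$ is decidable, such a decomposition can be found by search. $\square$

**Corollary 2.1.** *For each $g$, the series $\sum_{\tilde g(K)=g}z^{\tilde c(K)}$ is a computable rational function.*

**Proof.** On each cone just constructed, $\|k\|$ is affine and increases along each $v_j$. So the cone contributes a term $z^{a_0}/\prod_j(1-z^{a_j})$. $\square$

The next statement is a counterpart, for all knots, of the description of achiral alternating genus two knots in [S2, §3].

**Corollary 2.2.** *For each generator $G$, the $x$ for which $G(x)$ is achiral form a finite union of cosets of subgroups of $\mathbb Z^t$.*

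**Proof.** The mirror image of $G(x)$ is $G(-x-\epsilon)$. Substitute $y=-x-\epsilon$ in (1). $\square$

## 3. The exterior of a twist system

The proof proceeds by fixing parameters one at a time. We therefore need a class of families closed under this operation.

**Definition 3.1.** A *twist system* $(K,L)$ consists of a knot $K$ and circles $L_1,\dots,L_t$ bounding disjoint discs $\Delta_i$. Each disc meets $K$ transversely in two interior points of opposite sign.

Put $X=E(K\cup L)$. Let $T_i\subset\partial X$ be the torus around $L_i$, with standard meridian and longitude $\mu_i,\lambda_i$. Filling each $T_i$ along $\mu_i+x_i\lambda_i$ inserts $x_i$ full twists at $\Delta_i$. Call the resulting knot $K(x)$. The cores of the filling are again the circles $\partial\Delta_i$, with preferred longitudes $\lambda_i$, and we keep the name $L_i$ for them.

Each generator gives a twist system. Fixing one parameter of a twist system gives a twist system with $t-1$ circles.

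Linking number with $K$ vanishes on all $\mu_i$ and $\lambda_i$. So a curve in $X$ has the same linking number with every $K(x)$.

If $X$ is irreducible, its JSJ tori cut it into hyperbolic and Seifert fibered *pieces*. We use the standard fact that an essential surface in a Seifert piece is isotopic to a vertical or a horizontal one [Ha].

**Lemma 3.1.** *Let $X$ be irreducible and $1\le i\le t$. The pair of pants $P_i=\Delta_i\cap X$ can be isotoped so that the JSJ tori cut it into annuli and one pair of pants $Q_i$, which lies in a hyperbolic piece $Y_i$. Moreover, one of the following holds.*

(H) *$\lambda_i\subset\partial Q_i$, and so $T_i\subset\partial Y_i$.*

(S) *A single annulus joins $\lambda_i$ to $Q_i$. It is vertical in a Seifert piece $\Sigma_i\supset T_i$.*

**Proof.** The boundary of $X$ is incompressible, because $X$ is irreducible and has more than one boundary torus. Every essential simple curve in $P_i$ is parallel to a boundary curve. So $P_i$ is incompressible, and hence essential.

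In particular $X\neq T^2\times I$. Also $S^3$ contains no Klein bottle. Thus each Seifert piece has an orientable base orbifold of negative Euler characteristic, and its essential annuli are vertical.

Minimize the intersection of $P_i$ with the JSJ tori. They then cut $P_i$ into a pair of pants $Q_i$ and annuli, all essential in their pieces. The annuli are therefore vertical in Seifert pieces. No two annuli are adjacent, since fibers do not match across a JSJ torus. This gives the two cases.

It remains to show that the piece $Y_i$ containing $Q_i$ is hyperbolic. Otherwise $Q_i$ is horizontal. Its oriented boundary curves on any one torus are then homologous. But its three boundary curves have linking numbers $0,1,-1$ with $K$, so they lie on three different tori.

A vertical annulus in $Y_i$ would meet $Q_i$, so $P_i\cap Y_i=Q_i$. Hence two different boundary tori of $Y_i$ are joined to $K$ outside the interior of $Y_i$. This is impossible, since tori separate $S^3$. $\square$

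**Definition 3.2.** A twist system is *reduced* if $t=0$, or if $X$ is irreducible and no Seifert piece contains two of the $T_i$.

**Lemma 3.2.** *If $(K,L)$ is not reduced, then after renumbering one of the following holds for all $x$:*
$$K(x)=K(x_1,\dots,x_{t-1},0),\qquad K(x)=K(x_1,\dots,x_{t-2},x_{t-1}+x_t,0).$$

**Proof.** If $X$ is reducible, some of the $L_i$ lie in a ball that misses the rest of the link. Surgery on them gives back a ball, and does not affect the knot.

If $T_i$ and $T_j$ lie in one Seifert piece, then $\lambda_i$ and $\lambda_j$ are fibers by lemma 3.1. So they cobound an annulus in $X$. Along it we can move $L_j$ to the boundary of a parallel copy of $\Delta_i$, and the two twists add. $\square$

Now let the system be reduced. Let $\alpha_i$ be the boundary curve of $Q_i$ parallel to $\lambda_i$, and let $S_i\subset\partial Y_i$ be the torus containing it. Let $W_i\subset S^3$ be the side of $S_i$ containing $L_i$. In case (H), $S_i=T_i$ and $W_i$ is a tubular neighborhood of $L_i$.

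**Lemma 3.3.** *The $W_i$ are disjoint from each other and from $K$. Every curve in $W_i$ has linking number zero with $K$. In case (S), $W_i$ is the exterior of a non-trivial knot.*

**Proof.** Consider case (S). All curves of $P_i\cap S_i$ are parallel in $S_i$, so they have linking number zero with $K$. By lemma 3.1 the only such curve is $\alpha_i$.

Thus $\alpha_i$ bounds a disc on the other side $V_i$ of $S_i$, and this disc meets $K$ twice with opposite signs. So $V_i$ is a solid torus in which $K$ is null-homologous. This proves the claim on linking numbers, which is clear in case (H). It follows that no $Y_j$ lies in $W_i$, since $Q_j$ contains a curve of linking number one.

Suppose $L_j\subset W_i$ with $j\ne i$. Then $j$ is in case (S), and $\Sigma_j\subset W_i$ is adjacent to $Y_j\subset V_i$. Hence $\Sigma_j=\Sigma_i$, contrary to reducedness. So each $W_i$ contains only its own circle. The $W_i$ all miss $K$, so any two are nested or disjoint. They are therefore disjoint.

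Finally, if $W_i$ were a solid torus in case (S), then $\alpha_i$ would be its longitude and $L_i$ its core. The JSJ torus $S_i$ would then be parallel to $T_i$. $\square$

Let $X_0$ be the closure of $X\setminus\bigcup W_i$, and let $W_i(x_i)$ be the result of surgery on $L_i\subset W_i$. Then
$$E(K(x))=X_0\cup\bigcup_iW_i(x_i).\tag{2}$$
We have $W_i(x_i)\cong W_i$. In case (S) this follows by twisting along the annulus from $\lambda_i$ to $\alpha_i$. In both cases, $L_i$ is isotopic in $W_i(x_i)$ to $\alpha_i$ pushed inside.

Let $\beta_i\subset S_i$ be the slope that is null-homologous in $W_i$, oriented to link $L_i$ positively. Then $H_1(S_i)\to H_1(W_i\setminus L_i)$ is an isomorphism, with
$$\alpha_i\mapsto\lambda_i,\qquad\beta_i\mapsto\mu_i.\tag{3}$$
So, in the sphere containing $K(x)$, the slope $\beta_i+x_i\alpha_i$ is null-homologous in $W_i(x_i)$. The slope $\alpha_i$ is null-homologous on the other side of $S_i$.

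## 4. Comparing two twist sequences

The *normalized length* of a slope on a cusp torus is its length when the torus is scaled to area one. For slopes of normalized lengths $\ell_j$ on several cusps, define $\ell$ by $\ell^{-2}=\sum\ell_j^{-2}$. We use the following consequence of [HK] and [FPS, corollaries 6.13 and 7.20].

**Theorem 4.1** (Hodgson–Kerckhoff, Futer–Purcell–Schleimer). *Let $Y$ be a cusped hyperbolic 3-manifold of finite volume, and let $0<\eta\le\min\{0.0735,\operatorname{sys}(Y)/2\}$. Fill some cusps along slopes with $\ell^2\ge2\pi/\eta+29$. Then the result is hyperbolic, and its primitive closed geodesics shorter than $\eta$ are exactly the cores.*

Indeed, by the cited results the cores have total length less than $2\pi/(\ell^2-28.78)$. Any further geodesic shorter than $\eta$ would give one shorter than $1.98\,\eta$ in $Y$.

**Proposition 4.1.** *For reduced twist systems $(K,L)$ and $(K',L')$ one can compute an integer $N\geq1$ with the following property. Suppose $K(x)=K'(y)$ and all $|x_i|,|y_j|\ge N$. Then $t=t'$, and there is a permutation $\pi$ with $|y_{\pi(i)}-x_i|\le N$ for all $i$, such that*
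$$K(x+v)=K'(y+\pi v)\quad\text{for all }v\in\mathbb Z^t .$$
*Here $(\pi v)_{\pi(i)}=v_i$.*

**Proof.** Let $\mathcal Y$ consist of the hyperbolic pieces of $X_0$ and of the knot exteriors $W_i$ in case (S). Define $\mathcal Y'$ likewise. Choose $\eta$ as in theorem 4.1 for all these manifolds at once. Take $N$ so large that the theorem applies to the fillings in case (H).

These fillings affect only hyperbolic pieces, and leave them hyperbolic. Each $S_i$ in case (S) borders a hyperbolic piece. So by (2), the JSJ pieces of $E(K(x))$ are the filled pieces of $X_0$, together with the pieces of the $W_i$ in case (S). The same holds for $K'(y)$.

Let $h:(S^3,K(x))\to(S^3,K'(y))$ be an orientation preserving homeomorphism. After an isotopy it carries pieces to pieces. On each hyperbolic piece it is isotopic to an isometry, so we may assume that it matches the geodesics shorter than $\eta$, and their neighborhoods.

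By theorem 4.1, $h$ now maps each member of $\mathcal Y$ onto a member of $\mathcal Y'$. By Mostow–Prasad rigidity, it preserves their cusp shapes and the normalized lengths of slopes.

*We claim that, for $N$ large, $h(S_i)$ is one of the $S'_j$.* Suppose that $S'=h(S_i)$ is not. It is a boundary torus of some $Y'\in\mathcal Y'$. Let $W'=h(W_i(x_i))$ be its side away from the knot. We show that $Y'\cup W'$ does not depend on $y$.

This is clear if $Y'$ is a piece of some $W'_j$. If $Y'$ is a piece of $X_0'$, it suffices to show that $W'$ contains no $L'_j$. If it did, $P'_j$ would meet $S'$. Since $S'\ne S'_j$, lemma 3.1 shows that each curve of intersection would have linking number $\pm1$ with $K'(y)$. But all curves on $S_i$ have linking number zero with $K(x)$.

So the slope null-homologous in $W'$ belongs to a finite list, independent of $y$. It is the image of $\beta_i+x_i\alpha_i$, whose normalized length tends to infinity with $|x_i|$. For $N$ large this is a contradiction, and the claim follows.

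Applying the claim also to $h^{-1}$, we obtain a bijection $\pi$ with $h(W_i(x_i))=W'_j(y_j)$ for $j=\pi(i)$. The map $h$ preserves the null-homologous slopes of both sides of $S_i$. So
$$h(\alpha_i)=\pm\alpha'_j,\qquad h(\beta_i+x_i\alpha_i)=\pm(\beta'_j+y_j\alpha'_j).$$
The two signs agree, because $h$ preserves orientation.

Let $\tau_i\in\mathbb C$ be the ratio of the translations $\beta_i$ and $\alpha_i$ in the cusp of $Y_i$, and define $\tau'_j$ likewise. Then
$$y_j-x_i=\operatorname{Re}\tau_i-\operatorname{Re}\tau'_j .$$
Enlarge $N$ to exceed the absolute values of all these differences.

In case (H) we already have $h(L_i)=L'_j$. In case (S) we can arrange this by an isotopy inside $W'_j(y_j)$, since both curves are $\alpha'_j$ pushed inside. So $h$ carries the link $K(x)\cup L$ to $K'(y)\cup L'$. Performing $1/v_i$ surgery on corresponding circles gives the asserted identity.

All data entering $N$ are computable. Splitting spheres and JSJ decompositions are found by normal surface theory [JT], and null-homologous slopes by linear algebra. The hyperbolic structures can be constructed [Ku] (compare [Sc, §3]). They yield the cusp shapes and positive lower bounds for the systoles. $\square$

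**Proof of theorem 2.1 (a).** We prove the statement for
$$R=\{(x,y):K(x)=K'(y)\},$$
where $(K,L)$ and $(K',L')$ are arbitrary twist systems. We use induction on $t+t'$. For $t+t'=0$ we need only compare two knots, which can be done algorithmically [CL].

Reducedness is decidable by [JT]. If one system is not reduced, lemma 3.2 expresses $R$ as the preimage of the corresponding set for a smaller system. The map in question forgets one coordinate or adds two coordinates. Under such a map, the preimage of a block set is a block set.

Now let both systems be reduced, and take $N$ from proposition 4.1. Intersect $R$ with a hyperplane $x_i=c$ or $y_j=c$, where $|c|<N$. By induction the intersection is a computable finite union of block sets, the equation of the hyperplane being one more block.

By proposition 4.1, every remaining point of $R$ lies in a block set
$$B(\pi,c)=\{(x,y):y_{\pi(i)}=x_i+c_i\text{ for all }i\},\qquad|c_i|\le N,$$
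that is contained in $R$. There are finitely many candidates $(\pi,c)$. This proves finiteness.

To test a candidate, compare the two knots at its point with $x_i=3Ni$. If they differ, then $B(\pi,c)\not\subset R$. If they agree, proposition 4.1 applies. The spacing of the $x_i$ forces its permutation to be $\pi$, and so $B(\pi,c)\subset R$. $\square$

## 5. Maximal generators

### 5.1. Long twists

In the top dimension the identities can be written down.

**Theorem 5.1.** *For each $g\ge1$ there is a computable $N_g$ with the following property. Let $\Gamma(k)$ come from a maximal generator of genus $g$, with all $|k_e|\ge N_g$. Let $G'$ be any generator of genus at most $g$.*

*Then $G'(y)=\Gamma(k)$ if and only if $G'$ is maximal, with $G'(y)$ the diagram $\Gamma'(k')$, and some isomorphism $\Gamma\to\Gamma'$ carries $k$ to $k'$. In particular $\tilde g(\Gamma(k))=g$.*

We first treat the alternating case.

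**Lemma 5.1.** *If $\Gamma(k)=\Gamma'(k')$, where $k,k'$ have admissible parities and positive entries, then some isomorphism $\Gamma\to\Gamma'$ carries $k$ to $k'$.*

**Proof.** Both diagrams are reduced, prime, positive and alternating. By [MT] they are related by flypes. Their Seifert graphs are corresponding checkerboard graphs, and so have isomorphic cycle matroids.

The Seifert graph of $\Gamma(k)$ arises by subdividing each edge $e$ into $k_e$ edges. Since $\Gamma$ is 3-edge-connected, these paths are the series classes of the matroid. We obtain an isomorphism of the cycle matroids of $\Gamma$ and $\Gamma'$ carrying $k$ to $k'$. By Whitney's theorem on 3-connected graphs, it comes from a graph isomorphism. For the theta graph this is clear. $\square$

**Proof of theorem 5.1.** By Whitney's uniqueness of planar embeddings, a graph isomorphism is induced by a homeomorphism of $S^2$. This extends to an orientation preserving homeomorphism of $S^3$, possibly exchanging the two sides of $S^2$. The extension preserves the handedness of twists. This proves the "if" part.

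For the converse, write $\Gamma(k)=G(x)$. The twist system of $G$ is reduced, since either identity in lemma 3.2 would contradict lemma 5.1. Let $N$ be the constant of proposition 4.1 for the pair $(G,G)$. Choose $N_g$ so that all $|x_i|$ exceed $N$ and all the constants $|c_r|$ occurring in theorem 2.1 (a) in genus at most $g$.

Let $(x,y)$ lie in one of the block sets (1) for $(G,G')$. Suppose an index $i$ belongs to no $A_r$, or shares its $A_r$ with another index $i'$. Then the knot is constant on the line through $x$ in direction $e_i$ or $e_i-e_{i'}$ respectively. Distant points of this line contradict the bound in proposition 4.1.

So each index $i$ forms its own set $A_r$. The corresponding $B_r$ is non-empty, because $x_i\ne c_r$. Since $t'\le6g-3=t$, the generator $G'$ is maximal of genus $g$, and the block set has the form
$$k'_{\pi(e)}=k_e+d_e$$
with constants $d_e$. Choose a point of it with large, positive, widely separated $k_e$. The isomorphism given by lemma 5.1 must then induce $\pi$, and all $d_e=0$. $\square$

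Let $a(\Gamma)$ be the number of admissible parities on $\Gamma$. Let $A(\Gamma)$ be the group of edge permutations induced by automorphisms. Put
$$m_g=\sum_\Gamma\frac{a(\Gamma)}{|A(\Gamma)|}>0,\tag{4}$$
the sum running over the isomorphism types of planar 3-edge-connected cubic graphs with $4g-2$ vertices. For example, $m_1=1/6$.

### 5.2. Genus two

For $g=2$ the only graph is the prism, with triangles $a_1a_2a_3$, $b_1b_2b_3$ and rungs $a_ib_i$. It has $|A(\Gamma)|=12$.

**Proposition 5.1.** $m_2=1$.

**Proof.** The surface is orientable exactly when the odd edges are those joining different colors in some 2-coloring of the vertices. Its boundary is connected exactly when the determinant $\sum_T\prod_{e\notin T}k_e$ is odd, where $T$ runs over the spanning trees. So the number of spanning trees containing all even edges must be odd.

No triangle can then be monochromatic, so each has one vertex of minority color. If these two vertices lie on one rung, the number of trees is 0 or 20. In the other 24 colorings it is 9 or 5. Each parity comes from two colorings, so $a(\Gamma)=12$. $\square$

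The last two cases are the generators $12_{1097}$ and $13_{4233}$ of [S2]. Blocks with more than one row do occur, even for diagrams of minimal genus.

**Example 5.1.** Define $D_{r,s}=\Gamma(k)$ on the prism as follows.

| edge | $a_1a_2,\ a_2b_2$ | $a_1b_1,\ b_1b_2$ | $a_2a_3,\ b_1b_3,\ a_3b_3$ | $a_1a_3$ | $b_2b_3$ |
|---|---|---|---|---|---|
| $k_e$ | $1$ | $-1$ | $2$ | $2r+1$ | $2s+1$ |

The two strands of the band $a_1a_3$ continue along the disc $a_1$, the face $a_1a_2b_2b_1$ and the disc $b_2$ into the band $b_2b_3$. On the way they are crossed by two arcs. The two crossings of each arc have opposite signs, so the arc passes over both strands or under both. A full twist therefore slides from one band to the other, and the knot depends only on $r+s$.

The loops around the faces $a_1a_2a_3$, $a_1a_3b_3b_1$, $a_2a_3b_3b_2$ and $b_1b_2b_3$ give, up to sign and transposition, the Seifert matrix
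$$\begin{pmatrix}r+2&-r&-1&0\\-r-1&r+2&-1&-1\\-1&-1&s+3&-s-1\\0&-1&-s&s+1\end{pmatrix}.$$
Its determinant is $-1$, so the knot has genus two. Hence the $D_{r,-r}$ are infinitely many reduced diagrams of minimal genus of one knot. None of them has crossings of opposite sign in a row.

## 6. Estimates of the crossing number

To count by $c(K)$ instead of $\tilde c(K)$, we must control the diagrams of higher genus too. For one twist parameter, such estimates were studied by Baker and Motegi [BM]. We need a sharp estimate for maximal generators, and a rougher one for all twist systems.

### 6.1. The Kauffman polynomial

**Proposition 6.1.** *For each $\Gamma$ there is a constant $C$ such that every knot $\Gamma(k)$ with all $|k_e|\ge C$ satisfies*
$$\|k\|-C\le c(\Gamma(k))\le\|k\|.$$

**Proof.** Only the lower bound needs proof. Let $F(a,z)$ be the Dubrovnik form of the Kauffman polynomial of diagrams, with loop value $\delta=1+(a-a^{-1})/z$. Its $z$-degree is at most the crossing number of the knot [Th]. Put $z=q-q^{-1}$. The $z$-degree equals the degree in $q$ over the field $\mathbb Q(a)$.

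Let $\sigma$ be the half twist of a band, and $U$ the tangle obtained by cutting the band. Choose conventions so that
$$\sigma-\sigma^{-1}=z(1-U),\qquad\sigma U=U\sigma=a^{-1}U,\qquad U^2=\delta U.$$
The elements
$$J_0=U/\delta,\qquad J_\pm=\frac{(q^{\mp1}\pm\sigma)(1-J_0)}{q+q^{-1}}$$
add up to 1. On them $\sigma$ acts by $\theta_0=a^{-1}$, $\theta_+=q$ and $\theta_-=-q^{-1}$. Therefore
$$F(\Gamma(k))=\sum_{s}w_s\prod_e\theta_{s_e}^{k_e}.$$
Here $s$ assigns $0$, $+$ or $-$ to each edge, and $w_s$ is the value of $F$ with $J_{s_e}$ inserted in the band $e$.

Take $s_e=\operatorname{sign}k_e$. Its product has degree $\|k\|$, and every other product has degree at most $\|k\|-\min|k_e|$. The $w_s$ do not depend on $k$. So it suffices to show that $w_s\ne0$ whenever no $s_e$ is $0$.

We use a specialization in the spirit of [BN]. Put $a=q^{\nu-1}$ for an integer $\nu\ge2$, and let $q\to1$. A diagram with $b$ components then has value $\nu^b$, and
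$$J_+\to\tfrac12(1+\sigma)-U/\nu,\qquad J_-\to\tfrac12(1-\sigma).$$
So $w_s$ tends to a Laurent polynomial in $\nu$. Its terms correspond to surfaces in which a set $Z$ of bands is cut and a set $H$ is half twisted. If such a surface has $b$ boundary curves, its term has degree $b-|Z|$.

Let $f$ be the number of faces of $\Gamma$, and $\kappa$ the number of components of the surface. Euler's formula gives
$$b-|Z|\le f+2(\kappa-1)-2|Z|.$$
If $Z\ne\varnothing$, then $\kappa\le|Z|$, since $\Gamma$ has no bridge. So the degree is less than $f$.

If $Z=\varnothing$, the degree is $f$ only when the surface is planar. It is then orientable, so $H$ consists of the edges leaving some set of vertices. The surface is the one obtained by reversing the cyclic orders at those vertices. By uniqueness of the planar embedding, this set is empty or contains all vertices. Hence $H=\varnothing$.

Thus exactly one term has degree $f$, and $w_s\neq0$. $\square$

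### 6.2. Arbitrary twist systems

**Proposition 6.2.** *In a twist system with $t$ circles, there are $O(n^t)$ distinct knots $K(x)$ of crossing number at most $n$.*

We follow Cha's idea [Ch] of bounding complexity by Cheeger–Gromov invariants. The real number $\rho(M,\phi)$ is defined for a closed oriented 3-manifold $M$ and a homomorphism $\phi$ from $\pi_1M$ to any group. We use the following facts.

(i) $\rho$ is unchanged when $\phi$ is composed with an injection, and it is additive under connected sum. If $\phi$ extends over a cobordism consisting of one 2-handle, the values at the two ends differ by at most 2. This is because the difference is the $L^2$-signature defect of the cobordism [Ch, §2].

(ii) If $M$ is 0-surgery on a knot $J$, then $|\rho(M,\phi)|\le69713280\,c(J)$ for every $\phi$ [Ch, §1.2].

(iii) Let $M$ be $n$-surgery on the unknot, $n\ne0$, and let $\phi$ map onto $\mathbb Z_m$. Up to a universal sign, $\rho(M,\phi)$ differs by at most 1 from
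$$\frac1m\sum_{r=1}^{m-1}\frac{2nr(m-r)}{m^2}=\frac n3\,(1-m^{-2}).$$
This is the average of the Casson–Gordon signatures [CG, lemma 3.1].

(iv) Let $M$ be a compact orientable irreducible 3-manifold whose boundary consists of tori lying in hyperbolic JSJ pieces. Then $\pi_1M$ is hyperbolic relative to a finite collection of subgroups that includes the boundary groups ([Da]; see [AFW, §7.2]).

(v) If $\Pi$ is hyperbolic relative to subgroups $H_i$, there is a finite set of non-trivial elements with the following property. Whenever normal subgroups $N_i\lhd H_i$ avoid this set, each $H_i/N_i$ injects into $\Pi/\langle\!\langle\bigcup N_i\rangle\!\rangle$ [Os, theorem 1.1].

**Lemma 6.1.** *Let the closed oriented manifolds $M$ and $M'$ be the fillings of a manifold $Z$ along $\mu$ and $\mu+n\lambda$, where $\mu,\lambda$ is a basis of the torus $\partial Z$. Let $\phi$ be a homomorphism on $\pi_1Z$ that kills $\mu$, and let $\phi(\lambda)$ have order $m$, with $m\mid n$. Then*
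$$\Bigl|\rho(M',\phi)-\rho(M,\phi)\mp\frac n3(1-m^{-2})\Bigr|\le3,$$
*where the sign depends only on the orientations.*

**Proof.** Assume $n\ne0$. By a slam dunk, $M'$ arises from $M$ by surgery on the core with framing $\lambda$, and on a meridian of the core with framing $-n$. The second surgery alone gives the connected sum of $M$ with a lens space.

In this sum the core represents $\lambda u$, where $u$ generates the group of the lens space. Put $\phi(u)=\phi(\lambda)^{-1}$, which is possible since $m\mid n$. Then $\phi$ extends over the 2-handle attached along the core, and induces the given homomorphism on $M'$. Apply (i) and (iii). $\square$

**Lemma 6.2.** *Let $(K,L)$ be reduced, with $t\ge1$. There are a constant $C$ and a finite set $\Phi\subset\mathbb Z^2\setminus\{0\}$ with the following property. If $m\ge1$ divides none of the numbers $b-ax_i$, for $(a,b)\in\Phi$ and $1\le i\le t$, then*
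$$\|x\|\le Cm^2\bigl(c(K(x))+m\bigr).$$

**Proof.** Glue the figure eight knot exterior to $X$ and to $X_0$ along the torus around $K$, matching meridians and longitudes. Call the results $\hat X$ and $\hat X_0$. The filling $M(x)$ of $\hat X$ is 0-surgery on $K(x)\#4_1$.

By (3), abelianizing each $\pi_1(W_i\setminus L_i)$ defines a homomorphism $\pi_1\hat X\to\pi_1\hat X_0$. It sends $\mu_i$ to $\beta_i$ and $\lambda_i$ to $\alpha_i$.

The boundary tori $S_i$ of $\hat X_0$ lie in hyperbolic pieces, so (iv) and (v) apply. Let $\Phi$ consist of the pairs $(a,b)$ for which some $a\beta_i+b\alpha_i$ belongs to the finite set in (v).

Choose any $m_1,\dots,m_t\in\{m,2m\}$. Put
$$N_i=\langle\beta_i+x_i\alpha_i,\ m_i\alpha_i\rangle,$$
and take the trivial subgroup in the other peripheral groups. We have $a\beta_i+b\alpha_i\in N_i$ exactly when $m_i\mid b-ax_i$. So (v) gives a homomorphism $\phi$ on $\pi_1\hat X$ that kills each $\mu_i+x_i\lambda_i$, and for which $\phi(\lambda_i)$ has order $m_i$.

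Let $\bar x_i\in[0,2m)$ be the residue of $x_i$ modulo $2m$. Then $c(K(\bar x))=O(m)$. Pass from $M(\bar x)$ to $M(x)$ one coordinate at a time. Lemma 6.1 and (ii) give
$$\sum_j(x_j-\bar x_j)(1-m_j^{-2})=O\bigl(c(K(x))+m\bigr).$$
Use this once with all $m_j=m$, and once with only $m_i$ changed to $2m$. The left sides differ by $\frac34m^{-2}(x_i-\bar x_i)$. This bounds each $x_i$ as required. $\square$

**Proof of proposition 6.2.** We use induction on $t$, the case $t=0$ being trivial. By lemma 3.2 we may assume that the system is reduced. By induction we may disregard finitely many hyperplanes $x_i=c$. So assume that all the numbers $b-ax_i$ in lemma 6.2 are non-zero. There are $u=t|\Phi|$ of them. We count the vectors $x$ with $c(K(x))\le n$.

Let $p(x)$ be the least prime dividing none of these numbers. All smaller primes divide their product, so Chebyshev's estimate gives $p(x)=O(\log(2+\|x\|))$. Lemma 6.2 with $m=p(x)$ then yields $\|x\|=O(n\log^2n)$. Hence
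$$p(x)=O(\log n),\qquad\|x\|=O\bigl(n\,p(x)^2\bigr).\tag{5}$$
In particular, the vectors with $p(x)$ below any fixed bound number $O(n^t)$.

Now fix a large prime $p=O(\log n)$, and put $r=2t+2$. By Bertrand's postulate, the $r$ primes preceding $p$ exceed $p/2^r$. They therefore exceed the absolute values of all entries in $\Phi$.

If $p(x)=p$, each such prime $l$ divides some $b-ax_i$. This confines $x$ to a proportion at most $u/l$ of the residue classes modulo $l$. By the Chinese remainder theorem, $x$ lies in a proportion $O(p^{-r})$ of the classes modulo the product of these primes. That product is less than $n$ when $n$ is large.

By (5), the number of $x$ with $p(x)=p$ is therefore
$$O\bigl((np^2)^tp^{-r}\bigr)=O(n^tp^{-2}).$$
Summing over $p$ completes the proof. $\square$

## 7. An asymptotical count

**Theorem 7.1.** *For $g\ge1$, the number of knots with $\tilde g(K)=g$ and $c(K)\le n$ is*
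$$m_g\,\frac{n^{6g-3}}{(6g-3)!}+O(n^{6g-4}),$$
*with $m_g$ given by (4). For $g=2$ it is $n^9/9!+O(n^8)$.*

**Proof.** Put $t=6g-3$. Call a knot *generic* if it equals some $\Gamma(k)$ from a maximal generator of genus $g$, with all $|k_e|$ large enough for theorem 5.1 and proposition 6.1.

The other knots of weak genus $g$ lie in finitely many twist systems with at most $t-1$ circles. By proposition 6.2 they contribute $O(n^{t-1})$.

By theorem 5.1, the generic knots have weak genus $g$. They correspond bijectively to the pairs consisting of a graph $\Gamma$ and an $A(\Gamma)$-orbit of such vectors $k$. By proposition 6.1, their crossing numbers are $\|k\|+O(1)$.

The number of $k$ of given parity with $\|k\|\le n+O(1)$ is $n^t/t!+O(n^{t-1})$. Only $O(n^{t-1})$ of them have a small entry or two equal entries. On the rest, $A(\Gamma)$ acts freely. Summing over the admissible parities and over $\Gamma$ gives the formula. The case $g=2$ follows from proposition 5.1. $\square$

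**Corollary 7.1.** *For $g\ge2$ and large $n$, the number of knots of weak genus $g$ with exactly $n$ crossings lies between two positive multiples of $n^{6g-4}$.*

**Proof.** The upper bound follows by taking differences in theorem 7.1. The lower bound holds already for alternating knots [SV]. $\square$

**Corollary 7.2.** *Among the knots of weak genus $g\geq 1$ with at most $n$ crossings, the proportion of alternating ones tends to $2^{4-6g}$.*

**Proof.** It suffices to consider generic knots. An alternating diagram has minimal genus. So by theorem 5.1, a generic knot $\Gamma(k)$ is alternating exactly when the diagram $\Gamma(k)$ is. This means that all $k_e$ have the same sign, which holds in 2 of the $2^{6g-3}$ orthants. $\square$

## 8. Questions

**Question 8.1.** What is the complete list of block sets for the genus two generators?

Such a list would decide whether $16_{686716}$ has weak genus two, which was left open in [S2].

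**Question 8.2.** Can $N_g$ in theorem 5.1 be chosen independent of $g$?

**Question 8.3.** Is $\tilde c(K)-c(K)$ bounded on the knots of given weak genus?

By proposition 6.1, it is bounded on the generic ones.

## References

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-manifold groups*, European Math. Soc., 2015.

[BM] K. Baker, K. Motegi, *The stable crossing number of a twist family of knots and the satellite crossing number conjecture*, arXiv:2404.05308.

[BN] D. Bar-Natan, *Lie algebras and the four color theorem*, Combinatorica 17 (1997).

[BHW] S. Bleiler, C. Hodgson, J. Weeks, *Cosmetic surgery on knots*, Geom. Topol. Monogr. 2 (1999).

[Br] M. Brittenham, *Bounding canonical genus bounds volume*, arXiv:math/9809142.

[CG] A. Casson, C. Gordon, *On slice knots in dimension three*, Proc. Sympos. Pure Math. 32 (1978).

[Ch] J. C. Cha, *A topological approach to Cheeger–Gromov universal bounds for von Neumann ρ-invariants*, Comm. Pure Appl. Math. 69 (2016).

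[CL] A. Coward, M. Lackenby, *An upper bound on Reidemeister moves*, Amer. J. Math. 136 (2014).

[Da] F. Dahmani, *Combination of convergence groups*, Geom. Topol. 7 (2003).

[ES] S. Eilenberg, M. Schützenberger, *Rational sets in commutative monoids*, J. Algebra 13 (1969).

[FPS] D. Futer, J. Purcell, S. Schleimer, *Effective bilipschitz bounds on drilling and filling*, Geom. Topol. 26 (2022).

[GS] S. Ginsburg, E. Spanier, *Semigroups, Presburger formulas, and languages*, Pacific J. Math. 16 (1966).

[Ha] A. Hatcher, *Notes on basic 3-manifold topology*.

[HK] C. Hodgson, S. Kerckhoff, *The shape of hyperbolic Dehn surgery space*, Geom. Topol. 12 (2008).

[HMW] N. Hoffman, C. Millichap, W. Worden, *Symmetries and hidden symmetries of $(\epsilon,d_L)$-twisted knot complements*, arXiv:1909.10571.

[JT] W. Jaco, J. Tollefson, *Algorithms for the complete decomposition of a closed 3-manifold*, Illinois J. Math. 39 (1995).

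[KMS] M. Kouno, K. Motegi, T. Shibuya, *Twisting and knot types*, J. Math. Soc. Japan 44 (1992).

[Ku] G. Kuperberg, *Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization*, Pacific J. Math. 301 (2019).

[Ma] B. Martelli, *Links, two-handles, and four-manifolds*, arXiv:math/0412511.

[MT] W. Menasco, M. Thistlethwaite, *The classification of alternating links*, Ann. of Math. 138 (1993).

[Os] D. Osin, *Peripheral fillings of relatively hyperbolic groups*, Invent. Math. 167 (2007).

[Pu] J. Purcell, *On multiply twisted knots that are Seifert fibered or toroidal*, arXiv:0906.4575.

[Sc] M. Schmalian, *An algorithm for finding minimal volume hyperbolic links and the Dehn parental test*, arXiv:2503.05671.

[S1] A. Stoimenow, *Knots of genus one or on the number of alternating knots of given genus*, Proc. Amer. Math. Soc. 129 (2001).

[S2] A. Stoimenow, *Knots of genus two*, arXiv:math/0303012.

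[S3] A. Stoimenow, *Diagram genus, generators and applications*, arXiv:1101.3390.

[STV] A. Stoimenow, V. Tchernov, A. Vdovina, *The canonical genus of a classical and virtual knot*, Geom. Dedicata 95 (2002).

[SV] A. Stoimenow, A. Vdovina, *Counting alternating knots by genus*, Math. Ann. 333 (2005).

[Th] M. Thistlethwaite, *Kauffman's polynomial and alternating links*, Topology 27 (1988).
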